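\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conditions}[theorem]{Conditions}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbf X}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\Cor}{\mathcal C}
\newcommand{\dif}{\mathrm d}
\newcommand{\dia}{\diamond}
\newcommand{\jt}{\langle\theta\rangle}
\DeclareMathOperator{\Tr}{Tr}

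\title{\textsc{Wick integrals of rough paths\\ and non-analytic one-forms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We construct the Wick integral
\[
\int_s^t f(X_u)\dia\dif\X_u
\]
against random weakly geometric $p$-rough paths, Gaussian or not, for every $p\geq1$, and prove an It\^o-Stratonovich formula for it. This extends a theorem of Bellingeri and Ferrucci, in which $p<2$, the cumulants are $C^1$ in time, and $f$ is entire of exponential type. We replace differentiability in time by complementary Young regularity, which is automatic if $p<2$ or if $\X$ is self-similar. We characterise the processes whose correction term extends continuously to integrands of finite smoothness, and prove convergence of the Wick sums of such integrands for infinitely divisible and second-chaos processes. Counterexamples show that neither our condition on zeros of the moment-generating function nor the complementary regularity can be dropped. For the Rosenblatt process we reach all H\"older integrands in the Young range and all integrands of bounded variation, and obtain a Tanaka formula.
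\end{abstract}

\section*{Introduction}

The polynomials of Appell \cite{App} and the normal ordering of Wick \cite{Wick} describe the same operation: a monomial is corrected by lower-order terms so that it becomes centred, while the rules of differentiation are preserved. For many Gaussian processes, inserting the resulting product $\dia$ into Riemann sums produces the Skorokhod integral \cite{DHP,NT}. Using the associative Wick product of \cite{EPTZ}, Bellingeri and Ferrucci recently removed the Gaussian assumption. Their main result \cite[Theorem 3.5]{BF} states that the sums $\sum f_j(X_u)\dia(X^j_v-X^j_u)$ converge to
\[
\int_s^t f_j(X_u)\,\dif X^j_u-\sum_{I\neq\varnothing}\frac1{I!}\int_s^t\partial_If_j(X_u)\,\kappa^{I,j}(u,\ldots,u,\dif u),
\]
where $\kappa^{I,j}$ are the joint cumulants of $X$. There are three main restrictions. The paths have finite $p$-variation for some $p<2$, which excludes Brownian motion. The two-time cumulant-generating function is holomorphic on a polydisc and $C^1$ in time. Finally, $f$ is entire, with exponential type smaller than the radius of that polydisc. A rough version of the theorem, and a resummation reaching further integrands, are both proposed in \cite{BF} as open directions.

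In this paper we address all three restrictions. In Section \ref{sec:product} we view the Wick product as a Fourier multiplier, whose symbol is an exponentially tilted expectation, and bound such expectations for infinitely divisible laws and in the second Wiener chaos. Section \ref{sec:rough} contains the main result, Theorem \ref{thm:main}: for every $p\geq1$, compensated Wick sums converge, and
\[
\underbrace{\int_s^t f(X)\dia\dif\X}_{\text{centred}}
=\underbrace{\int_s^t f(X)\,\dif\X}_{\text{rough integral}}
-\int_s^t\big(\Lambda^j_{\dif u}(\partial)f_j\big)(X_u),
\qquad
\Lambda^j_t(\theta)=\int_0^t\frac{\dif_u\,\E\int_0^ue^{\theta\cdot X}\dif\X^j}{\E e^{\theta\cdot X_u}}.
\]
Apart from integrability, we ask that the denominator not vanish on the spectrum of $f$, and that the expectation in the numerator have complementary Young regularity. The second requirement is void if $p<2$ or if $\X$ is self-similar. Under an additional bound on tilted moments, which we call tameness, and polynomial growth of $\Lambda$, the integrand needs only finitely many derivatives.

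One would like the formula to hold for every smooth $f$ and every sufficiently integrable rough path. In Section \ref{sec:sharp} we show that this is false, even for processes covered by \cite{BF}, and determine what is true instead. The correction term extends continuously to some space of finitely differentiable functions if and only if $\Lambda$ continues holomorphically to a tube, with polynomial growth (Theorem \ref{thm:iff}). Zeros of the characteristic function are a genuine obstruction, and they occur for Hermite processes of order three. At the critical Young exponent the sums can diverge for a quadratic integrand.

In Section \ref{sec:examples} we verify tameness for infinitely divisible and second-chaos processes. For the Rosenblatt process of index $H$, the cumulant series sums to a non-local operator with an explicit kernel. We use this to treat $\gamma$-H\"older integrands for all $\gamma>1/H-1$, the range in which Young's theorem applies, as well as discontinuous integrands (Theorem \ref{thm:ros}).

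\subsection*{Comparison with previous work, and outlook}

Rough conversion formulae are known for Gaussian processes. Hu, Jolis and Tindel \cite{HJT} use compensated Wick sums for exact one-forms, and Liu \cite{Liu} lowers the order of these sums and assumes complementary Young regularity of the variance. Our regularity condition is the analogue of Liu's. Cass and Lim \cite{CL} treat solutions of rough differential equations. Our contribution concerns non-Gaussian laws, and does not supersede these results. Our sums also differ from those of \cite{HJT,Liu}, since we adjoin the iterated integrals to the reference variables of the Wick product. Remark \ref{rem:unique} shows that any centred integral with a formula of the expected shape has the same value.

Extending Appell polynomials by superposing normalised exponentials is the idea behind Boguslavskaya's $\mathcal A$-transform; see \cite[\S3.5]{Bog}. Non-local covariance identities for infinitely divisible laws appear in \cite{HPS,AH}. The It\^o formulae for the Rosenblatt process in \cite{Arras,CDP} concern smooth functions, and use integrals defined through the underlying Gaussian noise rather than through the law of the process.

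Some questions remain. We do not claim that the number of derivatives in Theorem \ref{thm:main} is optimal. Tameness is only shown to be sufficient for the convergence of the sums; the characterisation in Theorem \ref{thm:iff} concerns the limit. Path-dependent integrands are not considered.

\section{The Wick product as a Fourier multiplier}\label{sec:product}

We write $I,K$ for multiindices, $|\cdot|$ for the $\ell^1$ norm, $\jt=1+|\theta|$ and $e_\theta(x)=e^{\theta\cdot x}$, where the dot product is bilinear. Functions may be complex-valued. Given an $\R^d$-valued random variable $Z$ and a scalar one $Y$, consider the \emph{symbol}
\begin{equation}\label{eq:symbol}
m(\theta)=\E_{\theta,Z}[Y]\coloneqq\frac{\E[e^{\theta\cdot Z}Y]}{\E[e^{\theta\cdot Z}]}.
\end{equation}
If $(Z,Y)$ has exponential moments, the Taylor series of $m$ at $0$ is $\sum_I\kappa[Z^I,Y]\theta^I/I!$. The conversion formula \cite[Proposition 2.4]{BF} can therefore be written as
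\begin{equation}\label{eq:wick}
f(Z)\dia(Y-\E Y)=f(Z)Y-\big(m(\partial)f\big)(Z).
\end{equation}
To go beyond power series, we represent $f$ by a complex measure $\sigma$ on $\C^d$ and set
\begin{equation}\label{eq:multiplier}
f=\int e_\theta\,\sigma(\dif\theta),\qquad m(\partial)f\coloneqq\int m(\theta)e_\theta\,\sigma(\dif\theta).
\end{equation}
We use two classes of functions. The two lemmas which show that \eqref{eq:multiplier} is consistent on them are proved in Appendix \ref{app}.

For a compact convex set $\Theta\subset\C^d$, let $\mathcal E_\Theta$ be the space of functions represented by a finite measure on $\Theta$. By the Borel inversion formula \cite[Appendix A]{BF}, an entire function of exponential type $r$ belongs to $\mathcal E_\Theta$ for every closed polydisc $\Theta$ of polyradius $\rho>r$ about $0$.

\begin{lemma}\label{lem:compact}
Suppose that $(1+|Y|)\sup_{\theta\in\Theta}|e^{\theta\cdot Z}|$ is integrable and that $\E e^{\theta\cdot Z}\neq0$ on $\Theta$. Then, for $f\in\mathcal E_\Theta$, the function $m(\partial)f$ does not depend on the choice of $\sigma$.
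\end{lemma}

For $r>0$ and an integer $k\geq0$, let
\[
\T_r=\{\theta\in\C^d:|\Re\theta_i|<r\text{ for all }i\},\qquad
\|f\|_{k,r}=\max_{|I|\leq k}\sup_{x\in\R^d}e^{-r|x|}|\partial_If(x)|,
\]
and let $C^k_r$ be the Banach space of $C^k$ functions with $\|f\|_{k,r}<\infty$. Given $f\in C^k_r$ and $\rho>r$, put $g=f/\prod_i2\cosh(\rho x_i)$. Let $\sigma_f$ be the sum, over $\epsilon\in\{\pm1\}^d$, of the images of $(2\pi)^{-d}\hat g(\xi)\dif\xi$ under $\xi\mapsto\rho\epsilon+i\xi$. The Sobolev $H^k$ norm of $g$ is $\lesssim\|f\|_{k,r}$, so Fourier inversion and Cauchy-Schwarz give
\begin{equation}\label{eq:sigma}
f=\int e_\theta\,\sigma_f(\dif\theta),\qquad\int\jt^n|\sigma_f|(\dif\theta)\lesssim\|f\|_{k,r}\qquad\text{if }n\geq0,\ k>n+d/2.
\end{equation}

\begin{lemma}\label{lem:tube}
Let $0<r<\rho<R$.
\begin{enumerate}
\item The map $\zeta\mapsto e_\zeta$ is holomorphic from $\T_r$ to the closure of the polynomials in $C^k_r$. Every $f\in C^k_r$ is a limit of polynomials in $\|\cdot\|_{k,r'}$, for each $r'>r$.
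\item Let $m$ be holomorphic on $\T_R$ with $|m(\theta)|\lesssim\jt^n$, and let $k>n+d/2$. With $\sigma=\sigma_f$, formula \eqref{eq:multiplier} defines a bounded operator $C^k_r\to C^0_\rho$, which is independent of $\rho$. It satisfies $m(\partial)e_\zeta=m(\zeta)e_\zeta$ for $\zeta\in\T_r$, and acts on polynomials through the Taylor series of $m$. Moreover $m(\partial)\partial_If=(\theta^Im)(\partial)f$ if $k>n+|I|+d/2$.
\end{enumerate}
\end{lemma}

\begin{definition}
In the setting of Lemma \ref{lem:compact}, or when the symbol \eqref{eq:symbol} satisfies the hypotheses of Lemma \ref{lem:tube}, the \emph{Wick product} is defined by \eqref{eq:wick} and \eqref{eq:multiplier}.
\end{definition}

This product is centred, by Fubini's theorem. It extends that of \cite{BF}, and on $C^k_r$ it is the only continuous extension from polynomials, in the sense of Lemma \ref{lem:tube}. We regard it as an operation on the function $f$, so no density is required of $Z$.

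The denominator in \eqref{eq:symbol} may decay very fast as $|\Im\theta|\to\infty$. For two classes of laws the symbol nevertheless grows only polynomially, uniformly over $Y$ of a given degree. We write $\I^l$ for multiple Wiener integrals, normalised so that $\E[\I^l(g)^2]=l!\|g\|^2$ for symmetric $g$.

\begin{proposition}[Tilted moments]\label{prop:tilt}
Let $\E e^{2R|Z|}\leq L$, and assume one of the following.
\begin{enumerate}
\item[(a)] $Z$ is a linear function, and $Y$ a polynomial of degree at most $n$, of an infinitely divisible vector $V$ whose moment-generating function is finite near $0$.
\item[(b)] The components of $Z$ lie in the second Wiener chaos, and $Y$ lies in the sum of the chaoses of order at most $2n$.
\end{enumerate}
Then, for $\theta\in\T_R$, we have $\E e^{\theta\cdot Z}\neq0$ and $|\E_{\theta,Z}[Y]|\leq C\jt^n\|Y\|_{L^2}$, where $C$ depends only on $n,d,R,L$.
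\end{proposition}

\begin{proof}
(a) We use the Fock space isometry underlying It\^o's chaos expansion \cite{Ito}. Let $\Sigma$ and $\nu$ be the Gaussian covariance and L\'evy measure of $V$. The L\'evy-Khintchine formula holds for all complex $\zeta$ with $\E e^{\Re\zeta\cdot V}<\infty$ \cite[Theorem 25.17]{Sato}, so $\E e^{\zeta\cdot V}\neq0$ there. When $\E e^{2\Re\zeta\cdot V}<\infty$, set
\[
E(\zeta)=\frac{e^{\zeta\cdot V}}{\E e^{\zeta\cdot V}},\qquad
\phi(\zeta)=\big(\Sigma^{1/2}\zeta,\ y\mapsto e^{\zeta\cdot y}-1\big)\in\C^{\dim V}\oplus L^2(\nu).
\]
The same formula gives $\E[E(\zeta)\overline{E(\zeta')}]=\exp\langle\phi(\zeta),\phi(\zeta')\rangle$. Hence $E(\zeta)\mapsto\bigoplus_l\phi(\zeta)^{\otimes l}/\sqrt{l!}$ extends to an isometry $U$ on the closed span of the $E(\zeta)$. The derivatives of $E$ at $0$ of order at most $n$ span the polynomials in $V$ of degree at most $n$. The component of $UE(\zeta)$ of level $l$ is holomorphic and $O(|\zeta|^l)$ near $0$, so $U\overline Y$ has no component of level $l>n$. Therefore
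\[
|\E[E(\zeta)Y]|\leq\|Y\|_{L^2}\Big(\sum_{l\leq n}\|\phi(\zeta)\|^{2l}/l!\Big)^{1/2}.
\]
Choose $\zeta$ with $\zeta\cdot V=\theta\cdot Z$, and write $\theta=a+i\xi$. From $|e^{\zeta\cdot y}-1|\leq|e^{\Re\zeta\cdot y}-1|+|\Im\zeta\cdot y|$ we get
\[
\|\phi(\zeta)\|\leq\Big(\log\frac{\E e^{2a\cdot Z}}{(\E e^{a\cdot Z})^2}\Big)^{1/2}+\operatorname{Var}(\xi\cdot Z)^{1/2}\leq C\jt.
\]

(b) Let $\A^i$ be the self-adjoint Hilbert-Schmidt operator given by the kernel of $Z^i$, and $B=\sum_i\theta_i\A^i$. Since $\E e^{\pm2\Re\theta\cdot Z}<\infty$, the self-adjoint part of $B$ has norm at most $1/4$. Thus $\|(1-2B)^{-1}\|\leq2$, and $Q=B(1-2B)^{-1}$ satisfies $\|Q\|_{\mathrm{HS}}\leq C\jt$. Diagonalising $B$ for real $\theta$ and continuing analytically, we obtain
\[
\E\big[e^{\theta\cdot Z}e^{\I^1(h)-\|h\|^2/2}\big]=\E[e^{\theta\cdot Z}]\exp\langle h,Qh\rangle,
\]
with bilinear pairings. Expanding in $h$ and polarising shows that $e^{\theta\cdot Z}$ is orthogonal to the odd chaoses, and that
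\begin{equation}\label{eq:chaos}
\E[e^{\theta\cdot Z}\I^{2l}(g)]=\E[e^{\theta\cdot Z}]\,\frac{(2l)!}{l!}\langle g,Q^{\otimes l}\rangle.
\end{equation}
Consequently $|\E[e^{\theta\cdot Z}Y]|\leq C|\E e^{\theta\cdot Z}|\jt^n\|Y\|_{L^2}$. Taking $Y=\theta\cdot Z$ shows that $\psi(\tau)=\E e^{\tau\theta\cdot Z}$ satisfies $|\psi'|\leq C\jt^2|\psi|$ on $[0,1]$. By Gronwall's lemma, $\psi(1)\neq0$.
\end{proof}

\section{Wick integrals in the rough regime}\label{sec:rough}

Fix $p\geq1$, $N=\lfloor p\rfloor$ and $\beta=(N+1)/p>1$. Let $\X$ be a random weakly geometric $p$-rough path \cite{Lyons,FV} above a continuous process $X\colon[0,T]\to\R^d$. Its coordinates $\X^w_{u,v}$ are indexed by words of length $|w|\leq N$, with $\X^\varnothing=1$. We write $X_{u,v}=X_v-X_u$, and $\|\cdot\|_{q;[u,v]}$ for the $q$-variation seminorm, omitting the interval when it is $[0,T]$. A \emph{control} is a continuous superadditive function of intervals vanishing on the diagonal. Let $\varpi$ be the random control
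\[
\varpi(s,t)=\sup_\pi\sum_{[u,v]\in\pi}\sum_{1\leq|w|\leq N}|\X^w_{u,v}|^{p/|w|},
\]
where $\pi$ ranges over partitions of $[s,t]$, and let $\|\X\|=\varpi(0,T)^{1/p}$. For $|I|<N$, let $\X^{I,j}$ be the sum of $\X^{wj}$ over the distinct listings $w$ of $I$. With summation over $j$ understood, the rough integral of a one-form $f=(f_1,\ldots,f_d)$ is
\[
\int_s^tf(X)\,\dif\X=\lim_{|\pi|\to0}\sum_{[u,v]\in\pi}\sum_{|I|<N}\partial_If_j(X_u)\X^{I,j}_{u,v}.
\]

We use two standard estimates \cite{Young,Lyons,FV}. The \emph{sewing lemma} says that if $|\Xi_{u,s}+\Xi_{s,v}-\Xi_{u,v}|\leq c\,\omega(u,v)^\beta$ for a control $\omega$, then the Riemann sums of $\Xi$ over $[u,v]$ converge, and differ from $\Xi_{u,v}$ by $\lesssim c\,\omega(u,v)^\beta$. \emph{Young's inequality} says that if $1/p+1/q>1$, then $\int_u^vg\,\dif h$ and all its Riemann sums differ from $g_uh_{u,v}$ by $\lesssim\|g\|_{p;[u,v]}\|h\|_{q;[u,v]}$. Set
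\[
M_t(\theta)=\E e^{\theta\cdot X_t},\qquad G^j_t(\theta)=\int_0^te^{\theta\cdot X}\dif\X^j,\qquad J^j_t(\theta)=\E G^j_t(\theta).
\]

\begin{conditions}\label{cond}
The set $\Theta\subset\C^d$ is either compact and convex, or a tube $\T_R$, and:
\begin{enumerate}
\item $\|\X\|$ has moments of all orders, and $W\coloneqq\sup_{t\leq T,\,\theta\in\Theta}|e^{\theta\cdot X_t}|$ is in $L^{1+\delta}$ for some $\delta>0$;
\item $M_t(\theta)\neq0$ for all $t\in[0,T]$ and $\theta\in\Theta$;
\item for some $q\in[1,p]$ with $1/p+1/q>1$, $\|J(\theta)\|_q$ is bounded on compact subsets of $\Theta$.
\end{enumerate}
\end{conditions}

Note that $q<2$. The chain rule for weakly geometric rough paths gives $M_t=M_0+\theta\cdot J_t$. Both $M$ and $J$ are continuous, by dominated convergence and \eqref{eq:Gbound} below. We can thus define, by Young integration,
\begin{equation}\label{eq:Lambda}
\Lambda^j_t(\theta)=\int_0^t\frac{\dif J^j_u(\theta)}{M_u(\theta)},\qquad\text{so that}\qquad M_t(\theta)=M_0(\theta)\,e^{\theta\cdot\Lambda_t(\theta)}.
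\end{equation}
The seminorm $\|\Lambda(\theta)\|_q$ is locally bounded. Each $J_t$ and $\Lambda_t$ is holomorphic in the interior of $\Theta$, being a locally bounded limit of holomorphic Riemann sums.

\begin{definition}\label{def:int}
The \emph{Wick integral} is the limit
\[
\int_s^tf(X)\dia\dif\X\coloneqq\lim_{|\pi|\to0}\sum_{[u,v]\in\pi}\sum_{|I|<N}\partial_If_j(X_u)\dia\big(\X^{I,j}_{u,v}-\E\X^{I,j}_{u,v}\big),
\]
where each product is given by \eqref{eq:wick} with $Z=X_u$ and $Y=\X^{I,j}_{u,v}$.
\end{definition}

For $p<2$ and centred $X$ this is \cite[Definition 3.2]{BF}. For integrands of finite smoothness we need control of the symbols at high frequency.

\begin{definition}\label{def:tame}
We call $\X$ \emph{tame} on $\T_R$ if there is a deterministic control $\omega$ such that
\begin{equation}\label{eq:tame}
\big|\E\big[e^{\theta\cdot Z}X_{u,s}^K\,\X^w_{s,v}\big]\big|\lesssim|\E e^{\theta\cdot Z}|\,\big(\jt\,\omega(u,v)^{1/p}\big)^{|K|+|w|},\qquad Z=X_u+\tau X_{u,s},
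\end{equation}
uniformly over $\theta\in\T_R$, $u\leq s\leq v$, $\tau\in[0,1]$, $|w|\leq N$ and $|K|+|w|\leq N+1$.
\end{definition}

\begin{theorem}[Wick integral and It\^o-Stratonovich formula]\label{thm:main}
Assume Conditions \ref{cond} and one of the following.
\begin{enumerate}
\item[(i)] $\Theta$ is compact, and each $f_j\in\mathcal E_\Theta$ is represented by a measure $\sigma_j$.
\item[(ii)] $\Theta=\T_R$, the rough path $\X$ is tame, and $\|\Lambda(\theta)\|_q\lesssim\jt^n$ on $\T_R$ for some $n\geq2p$. Each $f_j$ is in $C^k_r$ with $r<R$ and $k>n+2+d/2$, and $\sigma_j=\sigma_{f_j}$ for some $\rho\in(r,R)$.
\end{enumerate}
Then the limit in Definition \ref{def:int} exists a.s.\ and in $L^1$, it is centred, and
\begin{equation}\label{eq:main}
\int_s^tf(X)\dia\dif\X=\int_s^tf(X)\,\dif\X-\Cor_{s,t}(f),\qquad
\Cor_t(f)\coloneqq\int\Big(\int_0^te^{\theta\cdot X_u}\dif\Lambda^j_u(\theta)\Big)\sigma_j(\dif\theta),
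\end{equation}
where the inner integral is a Young integral.
\end{theorem}

Proposition \ref{prop:auto} below removes item 3 and the bound on $\Lambda$ when $p<2$ or $\X$ is self-similar. For the proof of the theorem, introduce
\[
\Xi^j_{u,v}(\theta)=e^{\theta\cdot X_u}\sum_{|I|<N}\theta^I\X^{I,j}_{u,v},\qquad
\ell^j_{u,v}(\theta)=\frac{\E\,\Xi^j_{u,v}(\theta)}{M_u(\theta)},\qquad
\Delta_\pi(\theta)=\sum_{[u,v]\in\pi}|\ell_{u,v}(\theta)-\Lambda_{u,v}(\theta)|.
\]

\begin{lemma}\label{lem:exp}
Let $W_\theta=\sup_t|e^{\theta\cdot X_t}|$. For all $\theta\in\C^d$ and all partitions $\pi$,
\begin{align}
\sum_{[u,v]\in\pi}|G_{u,v}-\Xi_{u,v}|&\lesssim\jt^NW_\theta\,\varpi(0,T)\max_{[u,v]\in\pi}\varpi(u,v)^{\beta-1},\label{eq:sew}\\
\|G(\theta)\|_p&\lesssim\jt^NW_\theta(1+\|\X\|)^{N+1}.\label{eq:Gbound}
\end{align}
Under Conditions \ref{cond}, $\Delta_\pi(\theta)\to0$ as $|\pi|\to0$ for each $\theta\in\Theta$, and $\sup_\pi\Delta_\pi$ is bounded on compact subsets of $\Theta$.
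\end{lemma}

\begin{proof}
Weak geometricity gives $\langle\theta^{\otimes l},\X_{u,s}\rangle=(\theta\cdot X_{u,s})^l/l!$. By Chen's identity and Taylor's formula, for $u\leq s\leq v$,
\begin{equation}\label{eq:chen}
\begin{split}
\Xi^j_{u,s}+\Xi^j_{s,v}-\Xi^j_{u,v}
&=e^{\theta\cdot X_u}\sum_{|I|<N}\theta^I\X^{I,j}_{s,v}\Big(e^{\theta\cdot X_{u,s}}-\sum_{l<N-|I|}\frac{(\theta\cdot X_{u,s})^l}{l!}\Big)\\
&=\sum_{|I|<N}\theta^I\X^{I,j}_{s,v}\,(\theta\cdot X_{u,s})^{N-|I|}\int_0^1\frac{(1-\tau)^{N-|I|-1}}{(N-|I|-1)!}e^{\theta\cdot(X_u+\tau X_{u,s})}\dif\tau.
\end{split}
\end{equation}
This is $\lesssim\jt^NW_\theta\varpi(u,v)^\beta$, so by sewing $|G_{u,v}-\Xi_{u,v}|$ obeys the same bound. Estimates \eqref{eq:sew} and \eqref{eq:Gbound} follow.

On compact subsets of $\Theta$, $|M_u(\theta)|$ is bounded below and $\|1/M\|_{q;[u,v]}\lesssim\|J\|_{q;[u,v]}$. Young's inequality then gives
\[
|\ell_{u,v}-\Lambda_{u,v}|\leq\frac{|\E\,\Xi_{u,v}-J_{u,v}|}{|M_u|}+\Big|\frac{J_{u,v}}{M_u}-\Lambda_{u,v}\Big|\lesssim\E|G_{u,v}-\Xi_{u,v}|+\|J\|_{q;[u,v]}^2.
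\]
The sum of the first terms over $\pi$ is bounded and tends to $0$, by \eqref{eq:sew} and dominated convergence. The sum of the second terms is at most $\|J\|_q^q\max_\pi\|J\|_{q;[u,v]}^{2-q}$, which is also bounded and tends to $0$.
\end{proof}

On a tube this argument is too crude, because $1/M$ typically grows faster than any polynomial. Instead we compare $M$ at nearby times, on a scale that depends on $\theta$. Let
\[
\eta=\eta(u,v)=\jt^2\omega(u,v)^{1/p},
\]
and call $[u,v]$ \emph{short} if $\eta\leq1$. Since $\eta^p$ is a control, $[0,T]$ can be partitioned into $\lesssim\jt^{2p}$ short intervals.

\begin{lemma}\label{lem:tame}
Assume Conditions \ref{cond} on $\T_R$, and that $\X$ is tame. Uniformly over $\theta\in\T_R$ and short intervals $[u,v]$,
\begin{gather}
\|J\|_{p;[u,v]}\lesssim|M_u|\jt^{-1}\eta,\qquad\|1/M\|_{p;[u,v]}\lesssim|M_u|^{-1}\eta,\label{eq:short1}\\
|\Lambda_{u,v}-J_{u,v}/M_u|\lesssim\jt^{-1}\eta\,\|\theta\cdot\Lambda\|_{q;[u,v]}.\label{eq:short2}
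\end{gather}
Moreover $\sup_\pi\Delta_\pi(\theta)\lesssim\jt^{2p-1}+\jt^2\|\Lambda(\theta)\|_q$ on $\T_R$.
\end{lemma}

\begin{proof}
Taking $s=u$ in \eqref{eq:tame} gives, on every interval,
\begin{equation}\label{eq:ell}
|\ell_{u,v}|\lesssim\jt^{-1}(\eta+\eta^N).
\end{equation}
Let $[u,v]$ be short, $s\in[u,v]$ and $\psi(\tau)=\E e^{\theta\cdot(X_u+\tau X_{u,s})}$. Tameness with $|K|=1$ and $w$ empty gives $|\psi'|\lesssim\eta(u,s)|\psi|$. By Gronwall's lemma,
\begin{equation}\label{eq:compare}
|\psi(\tau)|\asymp|M_u|\quad(0\leq\tau\leq1),\qquad|M_s|\asymp|M_u|,\qquad|M_{u,s}|\lesssim\eta(u,s)|M_u|.
\end{equation}
Applied to all subintervals, this proves the second bound in \eqref{eq:short1}. Now take expectations in \eqref{eq:chen}. Each term is of the form \eqref{eq:tame} with $|K|+|w|=N+1$, so
\[
|\E[\Xi_{u,s}+\Xi_{s,v}-\Xi_{u,v}]|\lesssim|M_u|\jt^N\big(\jt\,\omega(u,v)^{1/p}\big)^{N+1}=|M_u|\jt^{-1}\eta^{N+1}.
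\]
By \eqref{eq:compare} the same bound, with the same prefactor $|M_u|$, holds on all subintervals of $[u,v]$. The Riemann sums of $\E\,\Xi$ converge to $J$ by \eqref{eq:sew}, so sewing gives
\begin{equation}\label{eq:Jell}
|J_{u,v}/M_u-\ell_{u,v}|\lesssim\jt^{-1}\eta^{N+1}.
\end{equation}
Together with \eqref{eq:ell}, this proves the first bound in \eqref{eq:short1}. Next, $|e^z-e^{z'}|\leq|z-z'|\max(|e^z|,|e^{z'}|)$, so \eqref{eq:Lambda} and \eqref{eq:compare} yield $\|1/M\|_{q;[u,v]}\lesssim|M_u|^{-1}\|\theta\cdot\Lambda\|_{q;[u,v]}$. Young's inequality gives \eqref{eq:short2}.

We claim that on every interval
\[
|\ell_{u,v}-\Lambda_{u,v}|\lesssim\jt^{-1}\eta^p+\eta\|\Lambda\|_{q;[u,v]}.
\]
If $\eta\leq1$, this follows from \eqref{eq:Jell}, \eqref{eq:short2} and $N+1>p$. If $\eta>1$, we bound the two terms separately, using \eqref{eq:ell} and $N\leq p$. Summing over $\pi$ with H\"older's inequality, which applies since $1/p+1/q>1$, concludes the proof.
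\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (i) the Wick products are defined by Lemma \ref{lem:compact}. In case (ii), the symbol of $\X^{I,j}_{u,v}$ is $\lesssim\jt^{|I|+1}$ by tameness, and $k>2|I|+1+d/2$, so Lemma \ref{lem:tube} applies. In both cases the sum in Definition \ref{def:int} equals
\begin{equation}\label{eq:sums}
\int\Big(\sum_{[u,v]\in\pi}\Xi^j_{u,v}(\theta)\Big)\sigma_j(\dif\theta)-\int\Big(\sum_{[u,v]\in\pi}e^{\theta\cdot X_u}\ell^j_{u,v}(\theta)\Big)\sigma_j(\dif\theta),
\end{equation}
and the first integral is the compensated Riemann sum of $\int_s^tf(X)\dif\X$.

Fix a sample path with $W+\|\X\|<\infty$. For each $\theta$, the first bracket converges by \eqref{eq:sew}. The second differs from $\sum e^{\theta\cdot X_u}\Lambda^j_{u,v}$ by at most $W\Delta_\pi(\theta)\to0$, so it converges to $\int_s^te^{\theta\cdot X}\dif\Lambda^j$. Since $\|e^{\theta\cdot X}\|_p\lesssim\jt W\|\X\|$, Lemma \ref{lem:exp} and Young's inequality bound both brackets by a constant times
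\[
W(1+\|\X\|)^{N+1}\,\Phi(\theta),\qquad\Phi(\theta)=\jt^N+\sup_\pi\Delta_\pi(\theta)+\jt\|\Lambda(\theta)\|_q.
\]
The random factor is integrable by H\"older's inequality. In case (i), $\Phi$ is bounded on $\Theta$. In case (ii), $\Phi\lesssim\jt^{n+2}$ by Lemma \ref{lem:tame}, and this is $|\sigma_j|$-integrable by \eqref{eq:sigma}. Dominated convergence proves \eqref{eq:main}, both a.s.\ and in $L^1$. The sums are centred, hence so is the limit.
\end{proof}

We call $\X$ \emph{self-similar} if $X_0=0$ and, for some $H>0$ and all $c\in(0,1]$, the processes $(\X^w_{cu,cv})$ and $(c^{H|w|}\X^w_{u,v})$ have the same law.

\begin{proposition}\label{prop:auto}
Assume items 1 and 2 of Conditions \ref{cond}. Item 3 holds with $q=p$ if $p<2$, and with $q=1$ if $\X$ is self-similar. In either case, if $\Theta=\T_R$ and $\X$ is tame, then $\|\Lambda(\theta)\|_q\lesssim\jt^{2p}$ on every smaller tube.
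\end{proposition}

\begin{proof}
Let $p<2$. Then $\|J\|_p\leq\E\|G\|_p$, which is locally bounded by \eqref{eq:Gbound}. If $\X$ is tame, \eqref{eq:short1} and Young's inequality give $\|\Lambda\|_{p;[u,v]}\lesssim\jt^{-1}$ on short intervals. Adding over a partition into short intervals gives $\|\Lambda\|_p\lesssim\jt^{2p-1}$.

Let $\X$ be self-similar, and rescale so that $T=1$. Then
\[
M_t(\theta)=M_1(t^H\theta),\qquad J_t(\theta)=t^HJ_1(t^H\theta).
\]
The function $c\mapsto G_1(c\theta)$ is entire. For $\theta$ in a compact subset of $\Theta$ and $c$ within distance $(1+\|\X\|)^{-1}$ of $[0,1]$, we have $W_{c\theta}\lesssim W$. By \eqref{eq:Gbound} and Cauchy's estimate, this function has Lipschitz constant $\lesssim W(1+\|\X\|)^{N+2}$ on $[0,1]$. Hence $J_t(\theta)$ is a Lipschitz function of $t^H$, which proves item 3.

If moreover $\X$ is tame, then \eqref{eq:tame} with $u=0$, $s=v=1$ and $\tau=1$ gives
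\[
|\theta\cdot\partial_t\Lambda_t|=|\partial_tM_t/M_t|=Ht^{H-1}\big|\E_{t^H\theta,X_1}[\theta\cdot X_1]\big|\lesssim t^{H-1}\jt^2.
\]
Thus $\|\theta\cdot\Lambda\|_1\lesssim\jt^2$. Adding \eqref{eq:short1} and \eqref{eq:short2} over short intervals, we find $|\Lambda_1(\theta)|\lesssim\jt^{2p-1}$. By Cauchy's estimate, $\nabla\Lambda_1$ satisfies the same bound on any smaller tube. Finally $\Lambda_t(\theta)=t^H\Lambda_1(t^H\theta)$, so $|\partial_t\Lambda_t(\theta)|\lesssim t^{H-1}\jt^{2p}$ there.
\end{proof}

For exact one-forms, the chain rule and \eqref{eq:Lambda} show that the correction depends only on the one-time marginals.

\begin{corollary}[It\^o formula]
Let $F\in\mathcal E_\Theta$ in case (i), or $F\in C^{k+1}_r$ in case (ii), and let $\sigma$ be the measure representing $F$. Then
\[
F(X_t)-F(X_s)=\int_s^t\nabla F(X)\dia\dif\X+\int\Big(\int_s^te^{\theta\cdot X_u}\,\dif_u\log M_u(\theta)\Big)\sigma(\dif\theta).
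\]
\end{corollary}

\begin{remark}[The cumulant series]\label{rem:series}
Let $\Theta$ be a closed polydisc of polyradius $\rho$ about $0$, and put $\kappa^{I,j}(t)=\partial_I\Lambda^j_t(0)$. Cauchy's estimate gives $\|\kappa^{I,j}\|_q\lesssim I!\rho^{-I}$. For $f$ of exponential type smaller than $\rho$, expanding $\Lambda$ in \eqref{eq:main} yields
\begin{equation}\label{eq:series}
\Cor_t(f)=\sum_I\frac1{I!}\int_0^t\partial_If_j(X_u)\,\dif\kappa^{I,j}(u),
\end{equation}
absolutely in $L^1$. The term $I=\varnothing$ is the integral against $\E X$; it is absent in \cite{BF}, where increments are not centred.

Under \cite[Conditions 3.1]{BF}, let $\mathcal K_{u,v}(z,w)$ be the cumulant-generating function of $(X_u,X_v)$. Then $\ell^j_{u,v}(\theta)=\partial_{w_j}(\mathcal K_{u,v}-\mathcal K_{u,u})(\theta,0)$. As $\partial_v\mathcal K$ is continuous, $\Delta_\pi\to0$ locally uniformly with
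\[
\Lambda^j_t(\theta)=\int_0^t\partial_v\partial_{w_j}\mathcal K_{u,v}(\theta,0)\big|_{v=u}\dif u.
\]
So \eqref{eq:series} is the series of \cite{BF}. The pathwise argument following \eqref{eq:sums} uses nothing else, and therefore also recovers the almost sure part of \cite[Theorem 3.5]{BF} without item 1.
\end{remark}

\begin{remark}[Uniqueness]\label{rem:unique}
In the setting of Remark \ref{rem:series}, let $b^{I,j}$ be continuous deterministic paths of finite $q$-variation, starting at $0$. Suppose that $\int_0^tf(X)\dif\X-\sum_I\frac1{I!}\int_0^t\partial_If_j(X)\dif b^{I,j}$ is centred for all $t$ and all polynomial $f$. Taking $f=x^K\dif x^j$ and arguing by induction on $|K|$ gives $b^{K,j}=\kappa^{K,j}$. The Wick integral is thus the only centred integral of this form.
\end{remark}

\section{Necessity of the hypotheses}\label{sec:sharp}

We first determine when the correction term, given on polynomials by the finite sum \eqref{eq:series}, extends to functions of finite smoothness. Tameness is not assumed in this section.

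\begin{theorem}[Extension to non-analytic integrands]\label{thm:iff}
Assume Conditions \ref{cond} on some closed polydisc about $0$, and item 1 on $\T_R$. Let $0<r<R$, and consider the estimate
\begin{equation}\label{eq:cont}
\E\|\Cor(f)\|_q\lesssim\max_j\|f_j\|_{k,r}\qquad\text{for all polynomial one-forms }f.
\end{equation}
\begin{enumerate}
\item[(a)] If \eqref{eq:cont} holds, then every $\Lambda_t$ extends holomorphically to $\T_r$, with $\|\Lambda(\theta)\|_q\lesssim\jt^{k+1}$. In particular $M_t$ and $M_0$ have the same zeros in $\T_r$.
\item[(b)] If every $\Lambda_t$ extends holomorphically to $\T_{r'}$ for some $r'>r$, with $\|\Lambda(\theta)\|_q\lesssim\jt^n$, then \eqref{eq:cont} holds for all $k>n+1+d/2$. The extension of $\Cor$ to $C^k_r$ is given by \eqref{eq:main}.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\mathcal V$ be the Banach space of continuous processes started at $0$, with norm $\E\|\cdot\|_q$. By Lemma \ref{lem:tube}, the continuous extension of $\Cor$ defines holomorphic maps
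\[
\T_r\to\mathcal V,\qquad\theta\mapsto C^j(\theta)\coloneqq\Cor(e_\theta\,\dif x^j),
\]
of norm $\lesssim\jt^k$. Near $0$ we have $C^j(\theta)=\int_0^\cdot e^{\theta\cdot X}\dif\Lambda^j(\theta)$, because by \eqref{eq:series} both sides have Taylor coefficients $\Cor(x^K\dif x^j)/K!$. Choose an event $\Omega_0$ of positive probability on which $\|X\|_\infty+\|X\|_p$ is bounded, and set
\[
\widetilde\Lambda^j_t(\theta)=\E\Big[\int_0^te^{-\theta\cdot X}\dif C^j(\theta)\,\Big|\,\Omega_0\Big].
\]
Uniformly on $\Omega_0$, the path $e^{-\theta\cdot X}$ depends holomorphically on $\theta\in\T_r$ in the norm $\|\cdot\|_\infty+\|\cdot\|_p$, and has norm $\lesssim\jt$. By Young's inequality, $\widetilde\Lambda_t$ is holomorphic on $\T_r$ and $\|\widetilde\Lambda(\theta)\|_q\lesssim\jt^{k+1}$. It equals $\Lambda_t$ near $0$. The identity $M_t=M_0e^{\theta\cdot\Lambda_t}$ extends to $\T_r$ by analyticity.

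(b) The extension of $\Lambda$ is continuous in $t$, by Vitali's theorem. Fix $\rho\in(r,r'\wedge R)$ and define $\Cor(f)$ by \eqref{eq:main}. Young's inequality and \eqref{eq:sigma} give
\[
\|\Cor(f)\|_q\lesssim W(1+\|\X\|)\sum_j\int\jt^{n+1}|\sigma_{f_j}|(\dif\theta)\lesssim W(1+\|\X\|)\max_j\|f_j\|_{k,r}.
\]
Lemma \ref{lem:tube}, applied pathwise to the symbols $\theta\mapsto\int_0^te^{\theta\cdot X}\dif\Lambda^j(\theta)$ and evaluated at $x=0$, shows that this definition agrees with \eqref{eq:series} on polynomials.
\end{proof}

If $p<2$, the hypothesis on the polydisc follows from item 1, with $q=p$. The Young integral satisfies \eqref{eq:cont} for $k\geq1$, so the theorem then characterises continuity of the Wick integral itself. A zero of $M_t$ causes almost sure blow-up, even without exponential moments.

\begin{proposition}\label{prop:zero}
Let $(\theta_l)$ be a bounded sequence such that Conditions \ref{cond} hold on each singleton $\{\theta_l\}$, with the same $q$. If $M_t(\theta_l)/M_0(\theta_l)\to0$ for some $t$, then $\|\Cor(\nabla e_{\theta_l})\|_q\to\infty$ a.s. If $p<2$ and $q=p$, the $p$-variation of $\int_0^\cdot\nabla e_{\theta_l}(X)\dia\dif\X$ also tends to infinity a.s.
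\end{proposition}

\begin{proof}
We have $\theta_l\cdot\Lambda_t(\theta_l)=\int_0^te^{-\theta_l\cdot X}\dif\Cor(\nabla e_{\theta_l})$. The real part of the left side tends to $-\infty$ by \eqref{eq:Lambda}. The right side is bounded by a finite random constant times $\|\Cor(\nabla e_{\theta_l})\|_q$. For the last claim, note that $\|e^{\theta_l\cdot X}\|_p$ stays bounded.
\end{proof}

\begin{example}[Smooth integrands are not admissible in general]
Let $X_t=tU$ on $[0,1]$, with $U$ uniform on $[-1,1]$. This process satisfies \cite[Conditions 3.1]{BF}, and $M_t(\theta)=\sinh(t\theta)/(t\theta)$. Theorem \ref{thm:main} applies to all $f$ of exponential type less than $\pi$. By Proposition \ref{prop:zero}, the Wick integrals of $e^{i\xi x}$ blow up in variation as $\xi\uparrow\pi$, although these functions converge in every $C^k_r$.
\end{example}

\begin{example}[Hermite processes]
Hermite processes of order at least three have no exponential moments, and \cite[Remark 5.6]{BF} allows only polynomial integrands for them. Let $T=1$, and let $\xi_*\in(0,\infty]$ be the first positive zero of $\xi\mapsto\E e^{i\xi X_1}$. By self-similarity, hypercontractivity and Kolmogorov's criterion, Conditions \ref{cond} hold on $i[-\xi,\xi]$ for all $\xi<\xi_*$, with $p\in(1/H,2)$. We can therefore integrate the Fourier transform of any finite measure supported in $[-\xi,\xi]$.

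For order three and $H$ close to $1$, we claim that $\xi_*<\infty$, so that Proposition \ref{prop:zero} makes this range sharp. As $H\to1$, $X_1$ converges in law to $(Z^3-3Z)/\sqrt6$, with $Z$ standard normal \cite{AT}. The limit has a symmetric density which is bounded near $0$, but unbounded near $\pm2/\sqrt6$. If its characteristic function were non-negative, Gaussian smoothing and monotone convergence would show it to be integrable, and the density would be bounded. It therefore takes a negative value. For $H$ near $1$, so does the real-valued characteristic function of $X_1$.
\end{example}

\begin{example}[The critical Young exponent]
Let $p\geq2$, $1/p+1/q=1$ and $T=1$. Following Young's counterexample \cite{Young}, take
\[
x_t=\sum_{l\geq0}2^{-l/p}\cos(2\pi2^lt),\qquad y_t=\sum_{l\geq0}2^{-l/q}\sin(2\pi2^lt),
\]
which are $1/p$- and $1/q$-H\"older respectively. For a large constant $c$ and independent standard normals $Z_1,Z_2$, let
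\[
X_t=x_tZ_1+(c+y_t-x_t^2)^{1/2}Z_2,
\]
lifted by the powers $X_{u,v}^l/l!$. Then $M_t(\theta)=e^{\theta^2(c+y_t)/2}$ and $J_t=(M_t-M_0)/\theta$. Conditions \ref{cond} hold on every disc, except that $1/p+1/q=1$.

By \eqref{eq:sew}, we may replace $\ell_{u,v}$ in \eqref{eq:sums} by $J_{u,v}/M_u=(e^{\theta^2y_{u,v}/2}-1)/\theta$, with an error tending to $0$. For $f(x)=x^2$, the Wick sums are thus a convergent sequence minus $\sum_\pi X_uy_{u,v}$. On the partition into $2^m$ equal intervals, discrete orthogonality of the trigonometric functions gives
\[
\sum_{[u,v]\in\pi}x_uy_{u,v}=\sum_{l=0}^{m-2}2^{m-1-l}\sin(2\pi2^{l-m})\geq2(m-1).
\]
So $\sum_\pi X_uy_{u,v}$ is Gaussian with variance at least $4(m-1)^2$, and the Wick sums are not even bounded in probability.
\end{example}

\section{Infinitely divisible and second-chaos processes}\label{sec:examples}

We call $X$ infinitely divisible if all its finite-dimensional distributions are.

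\begin{theorem}\label{thm:classes}
Suppose that $\|\X\|$ has all moments, that $\sup_te^{R|X_t|}\in L^2$, and that for a deterministic control $\omega$
\[
\|\X^w_{u,v}\|_{L^{2(N+1)/|w|}}\lesssim\omega(u,v)^{|w|/p},\qquad1\leq|w|\leq N.
\]
Assume one of the following.
\begin{enumerate}
\item[(a)] $X$ is infinitely divisible, and each $\X^w_{u,v}$ is a limit in $L^{2(N+1)/|w|}$ of polynomials of degree at most $|w|$ in finitely many values of $X$.
\item[(b)] $X$ lies in the second Wiener chaos, and $\X^w_{u,v}$ in the sum of the chaoses of order at most $2|w|$.
\end{enumerate}
Then $M_t$ has no zeros in $\T_R$, and $\X$ is tame there. If $p<2$ or $\X$ is self-similar, the conclusions of Theorem \ref{thm:main} hold for all $f_j\in C^k_r$ with $r<R$ and $k>2p+2+d/2$.
\end{theorem}

\begin{proof}
In \eqref{eq:tame}, put $Y=X_{u,s}^K\X^w_{s,v}$ and $n=|K|+|w|\leq N+1$. H\"older's inequality gives $\|Y\|_{L^2}\lesssim\omega(u,v)^{n/p}$, and $\E e^{2R|Z|}$ is bounded uniformly in $u,s,\tau$. In case (a), $Y$ is an $L^2$-limit of polynomials of degree at most $n$. In case (b), it lies in the chaoses of order at most $2n$. Proposition \ref{prop:tilt} gives the first claim, and Proposition \ref{prop:auto} the second.
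\end{proof}

The assumptions on the lift in (a) and (b) are automatic if $p<2$ or $d=1$.

\begin{corollary}\label{cor:second}
Let $X$ be a continuous process in the second chaos, with $\|X_{u,v}\|_{L^2}\lesssim|v-u|^H$ for some $H\in(0,1]$. Suppose that $H>1/2$, or that $d=1$ and $X$ is self-similar. Let $p>1/H$, with $p<2$ in the first case. Then the conclusions of Theorem \ref{thm:main} hold for $f_j\in C^k_r$, whenever $k>2p+2+d/2$ and $r$ is small enough.
\end{corollary}

\begin{proof}
Hypercontractivity gives $\|X_0\|_{L^b}\lesssim b$ and $\|X_{u,v}\|_{L^b}\lesssim b|v-u|^H$ for $b\geq2$. By the Garsia-Rodemich-Rumsey inequality, the $1/p$-H\"older norm of $X$ has $L^b$ norm $\lesssim b$, and hence an exponential moment; compare the proof of \cite[Theorem 5.2]{BF}. Apply Theorem \ref{thm:classes}(b) with $\omega(u,v)=v-u$.
\end{proof}

Of the three hypotheses in \cite[Proposition 5.1]{BF}, only the H\"older bound remains. The second case includes the non-Gaussian self-similar processes with $H<1/2$ constructed in the second chaos in \cite{BT}.

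\begin{example}[Fractional Brownian motion]
Theorem \ref{thm:classes}(a) applies, for every $R$, to fractional Brownian motion with any $H$ if $d=1$. It also applies to the canonical lift in any dimension if $H>1/4$, since piecewise linear approximations converge to it in every $L^b$ \cite[Chapter 15]{FV}. For such an approximation, with variance $V_t$ in each component, Gaussian integration by parts gives $J^j_t=\frac12\theta_j\int_0^{V_t}e^{v\,\theta\cdot\theta/2}\dif v$. In the limit we find $\Lambda^j_t=\frac12\theta_jt^{2H}$; for $d=1$ this follows directly from \eqref{eq:Lambda}. Thus
\[
\int_s^tf(X)\dia\dif\X=\int_s^tf(X)\,\dif\X-H\int_s^t\operatorname{div}f(X_u)\,u^{2H-1}\dif u.
\]
This is the familiar Gaussian conversion formula \cite{HJT,CL,Liu}. For $H=1/2$ the left side is the It\^o integral.
\end{example}

\subsection{The Rosenblatt process}

Let $H\in(1/2,1)$. The Rosenblatt process is $X_t=\I^2(g_t)$, where
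\[
g_t(x,y)=c_H\int_0^t(s-x)_+^{H/2-1}(s-y)_+^{H/2-1}\dif s
\]
and $c_H>0$ is chosen so that $\E X_{u,v}^2=|v-u|^{2H}$. Let $\A_t$ be the operator on $L^2(\R)$ with kernel $g_t$. The form of the kernel shows that $\A_v-\A_u$ is positive semidefinite for $u\leq v$. By scaling, the non-zero eigenvalues of $\A_t$ are $t^H\lambda_l$, with $\lambda_1\geq\lambda_2\geq\cdots>0$. We have $2\sum\lambda_l^2=1$, and $\lambda_l\sim Cl^{-H}$ by \cite[Theorem 3.2]{VT}.

Fix $0<u<v$. Let $h_l$ be orthonormal eigenvectors of $\A_u$ for the eigenvalues $\mu_l=u^H\lambda_l$, and let $b_l=\langle h_l,(\A_v-\A_u)h_l\rangle\geq0$. Writing $\mathrm{Exp}_a$ for the exponential law of mean $a$, define measures on $(0,\infty)$ by
\[
\nu_{u,v}=\sum_lb_l\,\mathrm{Exp}_{2\mu_l},\qquad
\nu_u=Hu^{H-1}\sum_l\lambda_l\,\mathrm{Exp}_{2\mu_l}=\frac H{2u}\sum_le^{-y/(2u^H\lambda_l)}\,\dif y,
\]
and set $\nu_{0,v}=0$. The last series also occurs in the L\'evy density of $X_u$ \cite[Theorem 4.2]{VT}. On a small tube, \eqref{eq:chaos} and the formula $M_u(\theta)=\prod_le^{-\theta\mu_l}(1-2\theta\mu_l)^{-1/2}$ give
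\[
\ell_{u,v}(\theta)=\sum_l\frac{2\theta\mu_lb_l}{1-2\theta\mu_l}=\int(e^{\theta y}-1)\,\nu_{u,v}(\dif y),\qquad
\partial_u\Lambda_u(\theta)=\int(e^{\theta y}-1)\,\nu_u(\dif y).
\]
Let $L_{u,v}f(x)=\int(f(x+y)-f(x))\,\nu_{u,v}(\dif y)$, and define $L_u$ likewise from $\nu_u$. For $f\in C_c^\infty$, Fubini's theorem yields
\begin{equation}\label{eq:roswick}
f(X_u)\dia X_{u,v}=f(X_u)X_{u,v}-L_{u,v}f(X_u),\qquad\Cor_t(f)=\int_0^tL_uf(X_u)\,\dif u.
\end{equation}
We use the first identity as the definition for the functions below. The proof shows that it is the limit of the Wick products of smooth approximations.

\begin{theorem}[It\^o formula for the Rosenblatt process]\label{thm:ros}
Let $F$ be a primitive of $f\colon\R\to\R$, and assume one of the following.
\begin{enumerate}
\item[(i)] For some $\gamma\in(1/H-1,1]$ and $0\leq r<(2\lambda_1T^H)^{-1}$, we have $|f(x)|\lesssim e^{r|x|}$ and $|f(x+y)-f(x)|\lesssim e^{r|x|}y^\gamma$ for $0<y\leq1$.
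\item[(ii)] $f$ has bounded variation on $\R$.
\end{enumerate}
Then the sums $\sum_\pi f(X_u)\dia X_{u,v}$ converge in $L^1$, and also a.s.\ in case (i). The limit is centred, and
\begin{equation}\label{eq:ros}
F(X_t)-F(X_s)=\int_s^tf(X)\dia\dif X+\int_s^t\int_0^\infty\big(f(X_u+y)-f(X_u)\big)\,\nu_u(\dif y)\,\dif u.
\end{equation}
\end{theorem}

\begin{proof}
We first show that, for $\alpha\in(1/H-1,1)$ and $0\leq\rho<(2\lambda_1T^H)^{-1}$,
\begin{equation}\label{eq:klein}
\sup_\pi\sum_{[u,v]\in\pi}\int y^\alpha e^{\rho y}\nu_{u,v}(\dif y)+\int_0^T\!\!\int y^\alpha e^{\rho y}\nu_u(\dif y)\,\dif u<\infty.
\end{equation}
We have $\int y^\alpha e^{\rho y}\mathrm{Exp}_{2\mu_l}(\dif y)\lesssim\mu_l^\alpha$, and $\sum\lambda_l^{1+\alpha}<\infty$ since $(1+\alpha)H>1$. This bounds the second term. For the first we use Klein's trace inequality, whose proof is short. Since $\mu_l+b_l=\langle h_l,\A_vh_l\rangle$, convexity of $x^{1+\alpha}$ and Jensen's inequality for the spectral measures of $\A_v$ give
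\[
(1+\alpha)\sum_lb_l\mu_l^\alpha\leq\sum_l\big((\mu_l+b_l)^{1+\alpha}-\mu_l^{1+\alpha}\big)\leq\Tr\A_v^{1+\alpha}-\Tr\A_u^{1+\alpha}.
\]
The right side telescopes over $\pi$, which proves \eqref{eq:klein}.

By \eqref{eq:roswick}, the theorem will follow if each Wick product is centred and both
\[
D_\pi(f)=F(X_t)-F(X_s)-\sum_{[u,v]\in\pi}f(X_u)X_{u,v},\qquad
S_\pi(f)=\sum_{[u,v]\in\pi}L_{u,v}f(X_u)-\int_s^tL_uf(X_u)\,\dif u
\]
tend to $0$. For $f\in C_c^\infty$, this holds by Corollary \ref{cor:second} and the separate convergence of the two terms in \eqref{eq:sums}.

\emph{Case (i).} Choose $\alpha<\gamma$ and $\rho>r$ as in \eqref{eq:klein}, and note that $\sup_u\E e^{\rho|X_u|}<\infty$. The contribution of $[u,v]$ to $D_\pi(f)$ is $\lesssim(e^{r|X_u|}+e^{r|X_v|})|X_{u,v}|^{1+\gamma}$. As $(1+\gamma)H>1$, $D_\pi(f)\to0$ a.s.\ by H\"older continuity of the paths, and in $L^1$ by H\"older's inequality. Next, let
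\[
[g]=\sup_{x\in\R,\,y>0}\frac{|g(x+y)-g(x)|}{y^\alpha e^{\rho(|x|+y)}}.
\]
Truncation and mollification give $f_\varepsilon\in C_c^\infty$ which satisfy the bounds in (i) uniformly and converge to $f$ locally uniformly. Since $\alpha<\gamma$ and $\rho>r$, this implies $[f-f_\varepsilon]\to0$. By \eqref{eq:klein}, uniformly in $\pi$,
\[
|S_\pi(g)|\lesssim[g]\,e^{\rho\|X\|_\infty},\qquad\E|S_\pi(g)|\lesssim[g].
\]
Taking $g=f-f_\varepsilon$ shows that $S_\pi(f)\to0$ a.s.\ and in $L^1$. Each Wick product is the $L^1$-limit of those of $f_\varepsilon$, so it is centred.

\emph{Case (ii).} We may assume that $f$ is bounded and non-decreasing. Its mollification $f_\varepsilon$ at scale $\varepsilon$ falls under case (i), and $g=f-f_\varepsilon$ satisfies $\int|g(x+y)-g(x)|\dif x\lesssim y\wedge\varepsilon$. The characteristic function of $X_1$ has modulus $\prod_l(1+4\xi^2\lambda_l^2)^{-1/4}$, which is integrable. So $X_u$ has a density bounded by $Cu^{-H}$, and for $u>0$
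\[
\E|L_{u,v}g(X_u)|\lesssim u^{-H}\int(y\wedge\varepsilon)\,\nu_{u,v}(\dif y),
\]
with the same bound for $L_u$ and $\nu_u$. For $u<\delta$ we use
\[
\int y\,\nu_{u,v}(\dif y)=\E[X_uX_{u,v}]\leq u^H(v^H-u^H),\qquad\int y\,\nu_u(\dif y)=Hu^{2H-1},
\]
where the inequality is Cauchy-Schwarz. For $u\geq\delta$ we use $y\wedge\varepsilon\leq\varepsilon^{1-\alpha}y^\alpha$ and \eqref{eq:klein}. Together these give
\[
\sum_{[u,v]\in\pi}\E|L_{u,v}g(X_u)|+\int_s^t\E|L_ug(X_u)|\,\dif u\lesssim(\delta+|\pi|)^H+\delta^{-H}\varepsilon^{1-\alpha}.
\]
Letting $|\pi|$, $\varepsilon$ and $\delta$ tend to $0$ in this order shows that $S_\pi(f)\to0$ in $L^1$. The same bounds allow us to let $\varepsilon\to0$ in the centring identities for $f_\varepsilon$. Hence each Wick product of $f$ is centred (trivially so for $u=0$), and $\E[F(X_t)-F(X_s)]=\E\int_s^tL_uf(X_u)\dif u$. It follows that $\E D_\pi(f)=-\E S_\pi(f)\to0$. Finally $D_\pi(f)\geq0$ because $F$ is convex, so $D_\pi(f)\to0$ in $L^1$.
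\end{proof}

This extends \cite[Corollary 5.5]{BF}, which requires an entire function of small exponential type. Taking $f=\mathbf 1_{(a,\infty)}$ gives a Tanaka formula in which the place of local time is taken by an absolutely continuous increasing process.

\begin{corollary}[Tanaka formula]
For all $a\in\R$ and $t\in[0,T]$,
\[
(X_t-a)_+=(-a)_++\int_0^t\mathbf 1_{\{X>a\}}\dia\dif X+H\int_0^tu^{H-1}\mathbf 1_{\{X_u<a\}}\sum_{l\geq1}\lambda_l\exp\Big(\!-\frac{a-X_u}{2\lambda_lu^H}\Big)\dif u,
\]
and the Wick integral is centred.
\end{corollary}

\appendix
\section{Multipliers on compact sets and tubes}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
Let $P(\Theta)$ be the uniform closure of the polynomials on $\Theta$. Restricting the expectations in \eqref{eq:symbol} to $\{|Z|\leq c\}$ gives entire functions, which converge uniformly on $\Theta$ as $c\to\infty$. So the numerator and the denominator lie in $P(\Theta)$. A compact convex set is polynomially convex, and is therefore the maximal ideal space of $P(\Theta)$ \cite[Chapter III]{Gam}. The denominator is thus invertible in $P(\Theta)$, and $m$ is a uniform limit of polynomials $m_l$. Then $m(\partial)f$ is the pointwise limit of $m_l(\partial)f$, which depends only on the derivatives of $f$.
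\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tube}]
1. If $\zeta\in\T_{r-\delta}$, the inequality $|x^K|/K!\leq\delta^{-|K|}e^{\delta|x|}$ gives $\|x^Ke_\zeta/K!\|_{k,r}\lesssim\delta^{-|K|}$. So $\zeta\mapsto e_\zeta$ is holomorphic from $\T_r$ to $C^k_r$. Its Taylor coefficients at $0$ are monomials. Its image in the quotient by the closure of the polynomials therefore vanishes near $0$, and hence on all of $\T_r$. By Fourier inversion, every $C^\infty_c$ function is a Bochner integral of the $e_{i\xi}$ in $C^k_{r'}$, and so is a limit of polynomials. Truncation and mollification approximate any $f\in C^k_r$ by $C_c^\infty$ functions in $\|\cdot\|_{k,r'}$.

2. Boundedness follows from \eqref{eq:sigma}. Let $d=1$ and $f=e_\zeta$. The function $g=e_\zeta/(2\cosh\rho x)$ has Fourier transform $\hat g(\xi)=\pi/\big(2\rho\cos\frac{\pi(\zeta-i\xi)}{2\rho}\big)$. Hence, for $\varphi$ holomorphic and of polynomial growth on $\T_R$,
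\[
\int\varphi\,\dif\sigma_f=\frac1{2\pi i}\Big(\int_{\rho+i\R}-\int_{-\rho+i\R}\Big)\frac{\pi\,\varphi(\theta)}{2\rho\sin\frac{\pi(\theta-\zeta)}{2\rho}}\,\dif\theta=\varphi(\zeta).
\]
The last step is the residue theorem: the kernel decays exponentially, and its only pole in the strip is $\zeta$. For general $d$ the measure $\sigma_f$ is a product, and we apply this identity in each variable. Taking $\varphi(\theta)=m(\theta)e^{\theta\cdot x}$ gives $m(\partial)e_\zeta=m(\zeta)e_\zeta$, and differentiating at $\zeta=0$ gives the action on polynomials. Independence of $\rho$ and the identity for $\partial_If$ hold on polynomials. They extend to $C^k_r$ by the first part, applied with $r'$ close to $r$.
\end{proof}

\begin{thebibliography}{EPTZ20}
\small

\bibitem[App80]{App} P.~Appell. Sur une classe de polyn\^omes. \emph{Ann. Sci. \'Ecole Norm. Sup. (2)}, 9:119--144, 1880.

\bibitem[AT19]{AT} H.~Araya and C.~A. Tudor. Behavior of the Hermite sheet with respect to the Hurst index. \emph{Stochastic Process. Appl.}, 129:2582--2605, 2019.

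\bibitem[Arr15]{Arras} B.~Arras. A white noise approach to stochastic integration with respect to the Rosenblatt process. \emph{Potential Anal.}, 43:547--591, 2015.

\bibitem[AH19]{AH} B.~Arras and C.~Houdr\'e. \emph{On Stein's Method for Infinitely Divisible Laws with Finite First Moment}. Springer, 2019.

\bibitem[BT14]{BT} S.~Bai and M.~S. Taqqu. Generalized Hermite processes, discrete chaos and limit theorems. \emph{Stochastic Process. Appl.}, 124:1710--1739, 2014.

\bibitem[BF25]{BF} C.~Bellingeri and E.~Ferrucci. Wick integrals. arXiv:2512.14986, 2025. Numbering refers to the version of July 27, 2026.

\bibitem[Bog26]{Bog} E.~Boguslavskaya. Stochastic transport calculus. arXiv:2612.43026, 2026.

\bibitem[CL19]{CL} T.~Cass and N.~Lim. A Stratonovich-Skorohod integral formula for Gaussian rough paths. \emph{Ann. Probab.}, 47:1--60, 2019.

\bibitem[\v{C}DP22]{CDP} P.~\v{C}oupek, T.~E. Duncan and B.~Pasik-Duncan. A stochastic calculus for Rosenblatt processes. \emph{Stochastic Process. Appl.}, 150:853--885, 2022.

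\bibitem[DHP00]{DHP} T.~E. Duncan, Y.~Hu and B.~Pasik-Duncan. Stochastic calculus for fractional Brownian motion I. Theory. \emph{SIAM J. Control Optim.}, 38:582--612, 2000.

\bibitem[EPTZ20]{EPTZ} K.~Ebrahimi-Fard, F.~Patras, N.~Tapia and L.~Zambotti. Hopf-algebraic deformations of products and Wick polynomials. \emph{Int. Math. Res. Not.}, 2020(24):10064--10099, 2020.

\bibitem[FV10]{FV} P.~K. Friz and N.~B. Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem[Gam69]{Gam} T.~W. Gamelin. \emph{Uniform Algebras}. Prentice-Hall, 1969.

\bibitem[HPS98]{HPS} C.~Houdr\'e, V.~P\'erez-Abreu and D.~Surgailis. Interpolation, correlation identities, and inequalities for infinitely divisible variables. \emph{J. Fourier Anal. Appl.}, 4:651--668, 1998.

\bibitem[HJT13]{HJT} Y.~Hu, M.~Jolis and S.~Tindel. On Stratonovich and Skorohod stochastic calculus for Gaussian processes. \emph{Ann. Probab.}, 41:1656--1693, 2013.

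\bibitem[It\^o56]{Ito} K.~It\^o. Spectral type of the shift transformation of differential processes with stationary increments. \emph{Trans. Amer. Math. Soc.}, 81:253--263, 1956.

\bibitem[Liu25]{Liu} Y.~Liu. Riemann-Skorohod and Stratonovich integrals for Gaussian processes. arXiv:2502.06983, 2025.

\bibitem[Lyo98]{Lyons} T.~J. Lyons. Differential equations driven by rough signals. \emph{Rev. Mat. Iberoamericana}, 14:215--310, 1998.

\bibitem[NT06]{NT} D.~Nualart and M.~S. Taqqu. Wick-It\^o formula for Gaussian processes. \emph{Stoch. Anal. Appl.}, 24:599--614, 2006.

\bibitem[Sat13]{Sato} K.~Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Revised edition, Cambridge University Press, 2013.

\bibitem[VT13]{VT} M.~S. Veillette and M.~S. Taqqu. Properties and numerical evaluation of the Rosenblatt distribution. \emph{Bernoulli}, 19:982--1005, 2013.

\bibitem[Wic50]{Wick} G.~C. Wick. The evaluation of the collision matrix. \emph{Phys. Rev.}, 80:268--272, 1950.

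\bibitem[You36]{Young} L.~C. Young. An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.}, 67:251--282, 1936.

\end{thebibliography}

\end{document}
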